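\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[british]{babel}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\dia}[2]{\langle #1;#2\rangle}
\newcommand{\eps}{\varepsilon}

\title[]{The error term in the three-edge problem of Brown, Erd\H{o}s and S\'os}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
Glock proved that the largest triple system on $n$ points in which any three triples span more than five points has $(1+o(1))n^2/5$ triples. We determine this number up to an additive constant. It equals $n^2/5-\gamma n+O(1)$, where $\gamma$ is $16/45$, $1/3$ or $17/45$ according as $n\equiv 0,1,2\pmod 3$. For infinitely many $n$ we find the exact value and describe the extremal systems. In every uniformity $r\ge 4$ the behaviour is different: the error term has order exactly $n^{3/2}$. We also show that for linear triple systems without the configuration $C_{14}$, which has four triples on seven points, the Tur\'an number is quadratic but has no limiting constant.
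\end{abstract}

\maketitle

\section{Introduction}

Let $\cF^{(r)}(k,s)$ consist of the $r$-graphs with $s$ edges and at most $k$ vertices. Write $f^{(r)}(n;k,s)$ for its Tur\'an number $ex(n;\cF^{(r)}(k,s))$, the largest size of an $n$-vertex $r$-graph containing no member of the family. Brown, Erd\H{o}s and S\'os~\cite{BESa,BESb} began the study of this function. They conjectured that $n^{-2}f^{(3)}(n;k,k-2)$ converges for each $k\ge4$, and verified this for $k=4$.

Glock~\cite{G} settled the next case by showing that $n^{-2}f^{(3)}(n;5,3)\to1/5$, and asked what the extremal examples look like. His upper bound is $n(n-1)/5$, and his construction comes within $o(n^2)$ of it. We close this gap up to a constant.

\begin{theorem}\label{thm:main}
Let $\sigma\in\{0,1,2\}$ satisfy $n\equiv 2\sigma+1\pmod 3$. Then
\[
f^{(3)}(n;5,3)=\frac{n^2}{5}-\frac{15+\sigma}{45}\,n+O(1).
\]
If $n\ge 34$ and $n\equiv 4,16\pmod{30}$, then $f^{(3)}(n;5,3)=(n-1)(3n-2)/15$.
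\end{theorem}

In the cases where the value is exact, the proof also describes the extremal systems (Lemma~\ref{lem:upper}). About two thirds of the vertices split into pairs of twins, and these pairs index the colours of a $1$-factorisation of the complete graph on the remaining vertices.

For $r$-graphs, Shangguan and Tamo~\cite{ST} proved that $n^{-2}f^{(r)}(n;3r-4,3)\to1/(r^2-r-1)$. The leading term thus follows one formula for all $r\ge3$. The next term does not.

\begin{theorem}\label{thm:r}
For every fixed $r\ge4$,
\[
f^{(r)}(n;3r-4,3)=\frac{n^2}{r^2-r-1}-\Theta(n^{3/2}).
\]
\end{theorem}

\subsection{Results for $f^{(3)}(n;k,k-2)$}
The limit for $k=6$ was found by Glock, Joos, Kim, K\"uhn, Lichev and Pikhurko~\cite{GJKKLP}. Delcourt and Postle~\cite{DP} then proved that it exists for every $k$, and Shangguan~\cite{S} extended this to all uniformities. Further values appear in~\cite{GKLPS,PS,BPSWZ}. Recently Chao, Huang and Liu determined the limit whenever the number of forbidden edges is odd (see the account in~\cite{BPSWZ}). These results concern the leading term. Their lower bounds come from approximate packings, whereas Theorem~\ref{thm:main} requires a construction that is tight up to a bounded number of pairs.

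Katona, Nemetz and Simonovits~\cite{KNS} showed by averaging that $n^{-r}ex(n;\cF)$ converges for every family of $r$-graphs. It was suggested in~\cite{G} that a similar argument might prove the conjecture of Brown, Erd\H{o}s and S\'os. Our last result shows that no such argument applies to all finite families with a quadratic Tur\'an number. Let $C_{14}$ be the $3$-graph on seven vertices with edges
\[
ux_0x_1,\quad vx_1x_2,\quad ux_2x_3,\quad vx_3x_4,
\]
and put $\cC:=\cF^{(3)}(4,2)\cup\{C_{14}\}$. The $\cC$-free $3$-graphs are the linear ones without $C_{14}$. It is known that $ex(n;\cC)=n(n-1)/6$ for infinitely many $n$ (see~\cite{FG}).

\begin{theorem}\label{thm:c14}
$\displaystyle \frac18\le\liminf_{n\to\infty}n^{-2}ex(n;\cC)<\limsup_{n\to\infty}n^{-2}ex(n;\cC)=\frac16$.
\end{theorem}

\subsection{Results for $f^{(3)}(n;k,k-3)$}
The central open problem of the area is whether $f^{(3)}(n;k,k-3)=o(n^2)$ for all $k\ge6$. Ruzsa and Szemer\'edi~\cite{RS} proved this for $k=6$, and a near-quadratic lower bound for $k=9$ was recently given in~\cite{KSW}. Although $C_{14}$ is one of the configurations forbidden when $k=7$, we make no progress on that problem. Theorems~\ref{thm:main} and~\ref{thm:r} sharpen cases whose leading term was already known.

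\section{Proof of Theorem~\ref{thm:main}}

We first recall the local structure used in~\cite{G,ST}, for general $r\ge3$. A \emph{diamond} consists of two edges with exactly two common vertices. These two vertices form its \emph{core}, and its other vertices are \emph{tips}. A pair of tips from different edges is a \emph{cross pair}. A diamond \emph{covers} the $r^2-r-1$ pairs contained in its edges.

A \emph{packing} is a collection of diamonds and single edges in which no pair is covered by two members, and no cross pair of any member is covered at all. For a packing on $n$ vertices, let $u$ be the number of uncovered pairs and $s$ the number of single edges. We call $2u+s$ its \emph{cost}.

\begin{lemma}\label{lem:packing}
The edges of a packing form an $\cF^{(r)}(3r-4,3)$-free $r$-graph $G$ with
\begin{equation}\label{eq:cost}
(r^2-r-1)\,e(G)=n(n-1)-(2u+s).
\end{equation}
Conversely, every $\cF^{(r)}(3r-4,3)$-free $r$-graph in which no two edges share three vertices arises from a packing.
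\end{lemma}

\begin{proof}
Three edges that pairwise share at most one vertex span at least $3r-3$ vertices. So if no two edges share three vertices, a forbidden subgraph is the same as a diamond together with a further edge containing two of its vertices. This gives both structural statements. If the packing has $D$ diamonds, then $e(G)=2D+s$ and $\binom n2=(r^2-r-1)D+\binom r2s+u$. Eliminating $D$ gives~\eqref{eq:cost}.
\end{proof}

For the rest of this section $r=3$, so the condition on intersections is automatic. By~\eqref{eq:cost}, the first part of Theorem~\ref{thm:main} says that the minimum cost is $(6+\sigma)n/9+O(1)$.

\subsection{Upper bound}

\begin{lemma}\label{lem:upper}
Write $n=3t+2\sigma+1$ with $\sigma\in\{0,1,2\}$. Every packing on $n$ vertices has cost at least $2t+\sigma(n-2t)/3$.

If $\sigma=0$ and the cost is $2t$, then there are no single edges, and the uncovered pairs form a matching of size $t$. Moreover, each of these $t$ pairs is the pair of tips for diamonds whose cores form a perfect matching of the other $t+1$ vertices, and these perfect matchings form a $1$-factorisation.
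\end{lemma}

\begin{proof}
Let $W$ be the set of vertices lying in an uncovered pair, let $w:=|W|$, and let $U$ be the set of all other vertices. Then $2u\ge w$, and every tip lies in $W$.

Suppose that $x\in U$ lies in $D_x$ diamonds and $S_x$ single edges. All pairs at $x$ are covered, and $x$ is in the core of each of its diamonds. Hence
\[
3D_x+2S_x=n-1=3t+2\sigma .
\]
Thus $S_x\equiv\sigma\pmod3$, and in particular $S_x\ge\sigma$. The tips of the diamonds at $x$ are distinct, so $2D_x\le w$. We also have $3s\ge\sum_{x\in U}S_x$.

If $w<2t$, then every $x\in U$ has $D_x<t$, and therefore $S_x\ge\sigma+3$. The cost is then at least $w+(n-w)=n$, which exceeds the claimed bound. If $w\ge2t$, then the cost is at least $w+\sigma(n-w)/3\ge2t+\sigma(n-2t)/3$.

Finally, let $\sigma=0$ and let the cost be $2t$. Then $w=2u=2t$ and $s=0$, so the uncovered pairs form a perfect matching of $W$. Each $x\in U$ has $D_x=t$. Hence the tips of its diamonds exhaust $W$, and their cores lie in $U$. Every pair inside $U$ is covered, necessarily as a core. This yields the $1$-factorisation.
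\end{proof}

\subsection{Lower bound}
We use the following decomposition theorem.

\begin{theorem}[see~\cite{BKLO}]\label{thm:dec}
For every graph $F$ there is $\eps>0$ such that the following holds for all large $t$. Let $L$ be a graph on $t$ vertices with minimum degree at least $(1-\eps)t$. If $e(F)$ divides $e(L)$, and the greatest common divisor of the degrees of $F$ divides every degree of $L$, then $L$ has an $F$-decomposition.
\end{theorem}

We apply it to $K_4^-$, the complete graph on four vertices minus an edge. Its degrees are $2$ and $3$, so the only divisibility condition is $5\mid e(L)$.

Following Glock~\cite{G}, we let many diamonds have the same two tips. The vertex set will consist of a set $U$ and $t$ disjoint pairs, called \emph{classes}. For a class $Z$, write $\dia{Z}{xy}$ for the diamond with tips $Z$ and core $xy$. All our diamonds have this form, and no pair forming a class is ever covered. We therefore only have to make sure that no pair is covered twice. We say that a set of diamonds \emph{joins} two classes, or a vertex and a class, if it covers all pairs between them.

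We need two small building blocks. Let $A=\{a,a'\}$, $B=\{b,b'\}$, $C=\{c,c'\}$ and $Y_1,Y_2,Y_3$ be distinct classes, and let $x\in U$. The four diamonds
\begin{equation}\label{eq:block1}
\dia{Y_1}{ab},\quad\dia{Y_1}{a'b'},\quad\dia{Y_2}{ab'},\quad\dia{Y_2}{a'b}
\end{equation}
join $A$ to $B$, and join each of $Y_1,Y_2$ to both $A$ and $B$. These five joins form a copy of $K_4^-$ on the classes. The ten diamonds
\begin{equation}\label{eq:block2}
\begin{gathered}
\dia{B}{xa},\quad\dia{C}{xa'},\quad\dia{Y_3}{bc'},\quad\dia{Y_3}{b'c},\\
\dia{Y_1}{a'b},\quad\dia{Y_1}{ac},\quad\dia{Y_1}{b'c'},\quad
\dia{Y_2}{a'b'},\quad\dia{Y_2}{ac'},\quad\dia{Y_2}{bc}
\end{gathered}
\end{equation}
join $A,B,C$ to one another, join each of $x,Y_1,Y_2$ to all of $A,B,C$, and join $Y_3$ to $B$ and $C$. In both blocks, every pair belonging to these joins is covered once and no other pair is covered.

\begin{lemma}\label{lem:lower}
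If $n\equiv2\sigma+1\pmod3$ with $\sigma\in\{0,1,2\}$, then there is a packing on $n$ vertices of cost $(6+\sigma)n/9+O(1)$.
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Put $g:=2\sigma+1$ and $t:=(n+2g)/3$. Take classes $Z_z$ for $z\in\bZ_t$, and let
\[
U:=\bZ_t\setminus\{\gamma_1,\dots,\gamma_{2g}\},\qquad\text{where }\gamma_j:=10^j .
\]
There are $3t-2g=n$ vertices in total.

\emph{Pairs inside $U$.} Partition all but $O(1)$ vertices of $U$ into intervals of nine consecutive residues, and call the leftover vertices \emph{exceptional}. On each interval, take as single edges the lines in $\sigma$ parallel classes of an affine plane of order $3$. For every pair $xy\subseteq U$ not covered by a single edge, add the diamond $\dia{Z_{x+y}}{xy}$. No pair is covered twice, since $x$ and $x+y$ determine $y$.

An exceptional vertex is now joined to all but $O(1)$ classes. Let $x$ be non-exceptional. List $x$ and the $2\sigma$ other vertices of its single edges as $x+\delta_1(x),\dots,x+\delta_g(x)$, where $|\delta_i(x)|\le8$. Then $x$ is joined to all classes except the $3g$ classes indexed by the disjoint triples
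\[
T_i(x):=\{2x+\delta_i(x),\ x+\gamma_{2i-1},\ x+\gamma_{2i}\},\qquad 1\le i\le g .
\]
Call the first entry the \emph{head} of the triple. Each residue lies in $O(1)$ of these triples.

\emph{The triples are almost linear.} Suppose that $T_i(x)$ and $T_j(y)$ have two common elements, where $(x,i)\ne(y,j)$. We claim that $x$ or $y$ belongs to a fixed set of bounded size. Below, $\delta:=\delta_i(x)$ and $\delta':=\delta_j(y)$, while $\gamma\in\{\gamma_{2i-1},\gamma_{2i}\}$ and $\gamma'\in\{\gamma_{2j-1},\gamma_{2j}\}$. All equations are in $\bZ_t$.
\begin{itemize}
\item If the common pair contains neither head, then $\gamma_{2i}-\gamma_{2i-1}=\pm(\gamma_{2j}-\gamma_{2j-1})$. As $t$ is large, the sign is positive, $i=j$ and $x=y$, a contradiction.
\item If it contains the head of just one triple, say of $T_i(x)$, then taking differences gives $x+\delta-\gamma=\pm(\gamma_{2j}-\gamma_{2j-1})$. This leaves $O(1)$ values of $x$.
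\item If it contains both heads and they coincide, then $2x+\delta=2y+\delta'$ and $x+\gamma=y+\gamma'$. Hence $2(\gamma'-\gamma)=\delta'-\delta$. Since $|\delta'-\delta|\le16$, we get $\gamma=\gamma'$. So $i=j$ and $x=y$, a contradiction.
\item If it consists of the two heads, then $2x+\delta=y+\gamma'$ and $x+\gamma=2y+\delta'$. Hence $3x=\gamma+2\gamma'-2\delta-\delta'$, which leaves $O(1)$ values of $x$.
\end{itemize}
This proves the claim. Declare these $O(1)$ vertices exceptional too, and discard their triples. Any two remaining triples have at most one common element.

\emph{Pairs between $U$ and the classes.} For each remaining triple $T_i(x)$, we add a copy of~\eqref{eq:block2} in which $A,B,C$ are the classes indexed by $T_i(x)$. First reserve the three joins inside every such triple. By the previous step, none is reserved twice. Then go through the triples one at a time. For each, choose three further classes $Y_1,Y_2,Y_3$ that have been chosen fewer than $30$ times so far and have no used or reserved join to $A$, $B$ or $C$.

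This is always possible. There are at most $5t$ triples, so at most $t/2$ classes are ever chosen $30$ times. Also, each class takes part in $O(1)$ blocks, and hence in $O(1)$ joins to other classes. At the end, every non-exceptional vertex of $U$ is joined to every class.

\emph{Pairs between classes.} The pairs of classes not yet joined form a graph $L$ on $t$ vertices with minimum degree $t-O(1)$, and no pair of vertices corresponding to an edge of $L$ has been covered. Delete at most four edges of $L$ so that $5\mid e(L)$. By Theorem~\ref{thm:dec}, the rest decomposes into copies of $K_4^-$. Add the block~\eqref{eq:block1} for each copy.

The uncovered pairs are the $t$ classes and $O(1)$ others, and there are $\sigma t/3+O(1)$ single edges. So the cost is $2t+\sigma t/3+O(1)=(6+\sigma)n/9+O(1)$.
\end{proof}

Lemmas~\ref{lem:packing},~\ref{lem:upper} and~\ref{lem:lower} give the first part of Theorem~\ref{thm:main}.

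For the second part, write $n=3t+1$, so that $t\ge11$ and $t\equiv1,5\pmod{10}$. Take $t$ classes and a set $U$ of even size $t+1$. Assign the $t$ perfect matchings of a $1$-factorisation on $U$ to the classes, and add $\dia{Z}{xy}$ whenever $xy$ lies in the matching assigned to $Z$. Bermond and Sch\"onheim~\cite{BS} proved that $K_t$ has a $K_4^-$-decomposition whenever $t\ge6$ and $t\equiv0,1\pmod5$. Adding~\eqref{eq:block1} for each copy of $K_4^-$ gives a packing of cost $2t$. This is optimal by Lemma~\ref{lem:upper}, and by~\eqref{eq:cost} it has $(n(n-1)-2t)/5=(n-1)(3n-2)/15$ edges.

\section{Further results}

When $r\ge4$, the tips within one edge of a diamond span a covered pair. Two diamonds can therefore no longer have the same tips, although they can still share individual cross pairs. Such sharing is exploited in~\cite{GJKKLP}, and Bodn\'ar, Pikhurko, Sun, Wang and Zeng~\cite{BPSWZ} arrange it by means of linear projections. Our construction also uses projections, and combines them with an exact decomposition and a recursion to reach the optimal order.

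\begin{proof}[Proof of Theorem~\ref{thm:r}]
Let $G$ be an $\cF^{(r)}(3r-4,3)$-free $r$-graph on $n$ vertices. If two edges share at least three vertices, then no other edge meets their union. So after deleting at most $n$ edges, Lemma~\ref{lem:packing} applies. It therefore suffices to show that the minimum cost of a packing is $\Theta(n^{3/2})$.

Consider a packing of cost at most $n^{3/2}$. It has $D=\Omega(n^2)$ diamonds. Let $\Gamma$ be the graph of uncovered pairs, and let $T_z\le n$ be the number of diamonds having $z$ as a tip. In each such diamond, the edge not containing $z$ contains two tips, and both are neighbours of $z$ in $\Gamma$. This pair is covered by the diamond, so different diamonds give different pairs. Hence $T_z\le d_\Gamma(z)^2$, and
\[
2u=\sum_zd_\Gamma(z)\ge\sum_z\sqrt{T_z}\ge\frac1{\sqrt n}\sum_zT_z\ge\frac D{\sqrt n}=\Omega(n^{3/2}).
\]

For the construction, let $h(n)$ be the least number of uncovered pairs in a packing on $n$ vertices without single edges. We show that $h(n)=O(n^{3/2})$.

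Let $J$ be the graph of pairs covered by a diamond with edges $\{c_1,c_2,a_1,\dots,a_{r-2}\}$ and $\{c_1,c_2,b_1,\dots,b_{r-2}\}$. Wilson's theorem~\cite{W} provides an integer $M\ge2$ such that $K_M$ has a $J$-decomposition. To each $v\in V(J)$ we assign a linear map $\pi_v$ from $2\times2$ integer matrices to $\bZ^2$. For the tips, put
\[
\pi_{a_i}(X):=X\binom1i,\qquad\pi_{b_j}(X):=(1,j)\,X .
\]
Choose $\pi_{c_1}$ and $\pi_{c_2}$ generically. Then for every edge $vw$ of $J$, the map $(\pi_v,\pi_w)$ has non-zero determinant. Let $Q$ be the product of the absolute values of these determinants.

For large $n$, let $q\equiv1\pmod Q$ be maximal subject to $Mq^2\le n$. Then $n-Mq^2=O(\sqrt n)$. Replace each vertex of $K_M$ by a copy of $\bZ_q^2$, called a \emph{part}, and leave the other $O(\sqrt n)$ vertices isolated. For each copy of $J$ in the decomposition and each $X\in\bZ_q^{2\times2}$, take the diamond with vertex $\pi_v(X)$ in the part corresponding to $v$, for all $v\in V(J)$. The maps $(\pi_v,\pi_w)$ with $vw\in E(J)$ are bijections modulo $q$. So these diamonds cover every pair between distinct parts exactly once.

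A cross pair $(y,y')=(\pi_{a_i}(X),\pi_{b_j}(X))$ satisfies
\[
(1,j)\,y=y'\binom1i ,
\]
and this equation has $q^3$ solutions. Hence there are only $O(q^3)$ cross pairs in total. Delete the $O(q^3)$ diamonds that cover one of them. What remains is a packing in which every diamond has at most one vertex in each part. We may therefore add an optimal packing inside each part, which gives
\[
h(n)\le M\,h(q^2)+O(n^{3/2}).
\]
Since $M(q^2)^{3/2}\le n^{3/2}/\sqrt M$, induction yields $h(n)=O(n^{3/2})$.
\end{proof}

For Theorem~\ref{thm:c14}, we extract a group from an almost complete system. The method is a version of the self-correction argument of Blum, Luby and Rubinfeld~\cite{BLR}.

\begin{lemma}\label{lem:group}
Suppose that along some sequence $n\to\infty$ there are $\cC$-free $3$-graphs $G$ on $n$ vertices with $(1/6-o(1))n^2$ edges. Then, along this sequence, $n=(1+o(1))2^j$ for suitable integers $j$.
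\end{lemma}

\begin{proof}
For a vertex $v$, let $\tau_v$ be the involution of $V(G)$ that swaps $x$ and $y$ whenever $vxy\in E(G)$, and fixes all other vertices. Random vertices below are uniform and independent. As $G$ covers all but $o(n^2)$ pairs, the pair $(x,\tau_vx)$ is within total variation distance $o(1)$ of uniform. For permutations $g,h$ of $V(G)$, put
\[
d(g,h):=\pr_x(gx\ne hx),\qquad c(g):=\pr_{x,v}(g\tau_vx\ne\tau_vgx).
\]
The metric $d$ is invariant under multiplication on both sides. It follows that $c(g^{-1})=c(g)$ and $c(gh)\le c(g)+c(h)$.

Choose $x_0,u,v$ at random, and obtain $x_1,\dots,x_4$ by applying $\tau_u,\tau_v,\tau_u,\tau_v$ in turn. Each $x_i$ is uniform and independent of $(u,v)$. So with probability $1-o(1)$, we have $u\ne v$, no $x_i$ equals $u$ or $v$, and all four steps use edges of $G$. The walk then alternates between two edge-disjoint matchings. Either $x_4=x_0$, or the $x_i$ are distinct and we have found $C_{14}$. Thus the average of $c(\tau_u)$ is $o(1)$.

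Call $v$ \emph{typical} if it lies in at least $0.45n$ edges and $c(\tau_v)\le\delta$. We can choose $\delta=o(1)$ so that all but $o(n)$ vertices are typical. Let $P_i:=\{g:c(g)\le i\delta\}$. If $g,h\in P_5$ agree on $\alpha n$ vertices, then
\[
\alpha(1-\alpha)-o(1)\le\pr_{x,v}(gx=hx,\ g\tau_vx\ne h\tau_vx)\le10\delta .
\]
So $d(g,h)$ is $o(1)$ or $1-o(1)$, uniformly in $g$ and $h$. In particular, $d(g,h)\le1/2$ defines an equivalence relation on $P_5$. By linearity of $G$, the involutions $\tau_v$ with $v$ typical are pairwise inequivalent.

We claim that there are at most $(1+o(1))n$ equivalence classes. Say that $g$ is \emph{good at $x$} if $x$ is typical and $g\tau_vx=\tau_vgx$ for at least $0.9n$ vertices $v$. If $g$ and $h$ are good at $x$ and $gx=hx$, then they agree on at least $0.7n$ distinct vertices $\tau_vx$, so they are equivalent. Each $g\in P_5$ is good at all but $o(n)$ vertices. Given $m$ pairwise inequivalent permutations in $P_5$, we can therefore find $x$ at which $(1-o(1))m$ of them are good. These send $x$ to distinct vertices, which proves the claim.

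Now let $g\in P_4$. The permutations $g\tau_v$ with $v$ typical are $(1-o(1))n$ pairwise inequivalent members of $P_5$. By the claim, one of them is equivalent to some $\tau_u$ with $u$ typical. Hence $g$ is equivalent to $\tau_u\tau_v\in P_2$. Since equivalent permutations are at distance $o(1)$, the equivalence classes meeting $P_2$ form a group $\Gamma$ under composition, and $|\Gamma|=(1+o(1))n$.

The set $I:=\{a\in\Gamma:a^2=1\}$ contains the classes of all $\tau_v$ with $v$ typical, so $|I|>3|\Gamma|/4$. For $a\in I$, more than half of all $b\in\Gamma$ satisfy $b,ab\in I$, and each such $b$ commutes with $a$. So $a$ is central. As $I$ generates $\Gamma$, this group is an elementary abelian $2$-group, and its order is a power of $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c14}]
Linearity gives $ex(n;\cC)\le n(n-1)/6$. Write $n=N-1+y$, where $N=2^j$ and $0\le y<N$. Take the non-zero vectors of a hyperplane in $\mathbb{F}_2^{j+1}$ together with $y$ vectors outside it, and let the edges be the triples with sum zero. This $3$-graph is linear. It contains no $C_{14}$, because adding the four equations of a copy would give $x_0=x_4$. Its number of edges is
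\[
\frac{(N-1)(N-2)}6+\binom y2=\frac{N^2+3y^2}6-O(n).
\]
Since $N^2+3y^2\ge\frac34(N+y)^2$, the limit inferior is at least $1/8$. The case $y=0$ shows that the limit superior is $1/6$. Finally, by Lemma~\ref{lem:group}, the sequence $n^{-2}ex(n;\cC)$ does not tend to $1/6$ along $n=3\cdot2^j$.
\end{proof}

\section{Concluding remarks}

We expect that the bounded error in Theorem~\ref{thm:main} is eventually periodic in $n$. A proof would have to take further divisibility conditions into account and remove the exceptional vertices from Lemma~\ref{lem:lower}.

For $r\ge4$, we do not know whether the error term in Theorem~\ref{thm:r} is asymptotic to a constant multiple of $n^{3/2}$. It would also be interesting to find the order of the error term when a larger odd number of edges is forbidden. There, pairs spanned by several diamonds that share cross pairs must stay uncovered as well.

Finally, we know of no construction that asymptotically beats the one in the proof of Theorem~\ref{thm:c14}. If it is optimal, then $n^{-2}ex(n;\cC)$ is asymptotically a periodic function of $\log_2n$ whose range is the whole interval $[1/8,1/6]$. Proving this seems to require a version of Lemma~\ref{lem:group} for systems that cover only three quarters of all pairs.

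\end{document}
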